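# The integral cohomology of the space of commuting pairs of matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all integral cohomology groups of $\mathrm{Hom}(\mathbb Z^2,U(m))$ for every $m$, including all torsion. The answer is a formula for every page of the Bockstein spectral sequence at every prime. In particular, the torsion has exponent exactly $\mathrm{lcm}(1,\dots,m)$. The same formula holds for $Sp(m)$ and $SO(2m+1)$ at odd primes. We also answer a question of Adem, Gómez and Gritschacher.

## 1. Introduction

For a compact connected Lie group $G$, let $\mathcal X(G)$ be the identity component of $\mathrm{Hom}(\mathbb Z^2,G)$. Put $\mathcal X_m=\mathrm{Hom}(\mathbb Z^2,U(m))$. This space is connected and homotopy equivalent to the commuting variety of $GL_m(\mathbb C)$ [PS].

Baird [B] computed the cohomology of the identity component of $\mathrm{Hom}(\mathbb Z^n,G)$ when the order of the Weyl group is invertible. Ramras and Stafa [RS] derived its Poincaré series. Baird noted that the torsion was not accessible by his methods. The main progress on the torsion is as follows.

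- The case $G=SU(2)$ was solved in [BJS] and [C].
- Kishimoto and Takeda [KT] computed the top homology group for simply connected simple $G$. They also found which primes occur for $SU(m)$ and some exceptional groups.
- Gritschacher and Hone [GH] proved, for all $G$ and $n\ge2$, that $p$-torsion occurs exactly when $p$ divides the order of the Weyl group.
- Adem, Gómez and Gritschacher [AGG] split $\mathrm{Hom}(\mathbb Z^n,U(m))$ stably after inverting $m!$. They asked whether the splitting holds in integral homology.
- Gritschacher [G] computed the integral *equivariant* cohomology ring of $\mathcal X_m$, which is torsion-free. He names the torsion in ordinary cohomology as a central motivation.

These results say which primes occur. We compute the groups themselves.

### The formula

Fix a prime $p$. Let $P_G^{(k)}(t)$ be the Poincaré polynomial of the $k$-th page of the Bockstein spectral sequence of $\mathcal X(G)$. Thus $P_G^{(1)}$ is the mod $p$ Poincaré polynomial, and $P_G^{(k)}$ is the rational one for large $k$. If $H^i(\mathcal X(G);\mathbb Z)$ has $c_{i,k}$ summands $\mathbb Z/p^k$, then
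$$P_G^{(k)}-P_G^{(k+1)}=(1+t^{-1})\sum_i c_{i,k}t^i .$$
So these polynomials, for all $p$ and $k$, determine the integral cohomology groups.

Write $(a;q)_n=\prod_{0\le j<n}(1-aq^j)$, and let $v_p$ be the $p$-adic valuation. Define linear operators on power series in $z$ by
$$D_v\,z^m=z^m\!\!\prod_{\substack{1\le d\le m\\ v_p(d)=v}}\!\!(1-q^d),\qquad N_v\,z^m=z^m\!\!\prod_{\substack{1\le d\le m\\ v_p(d)=v}}\!\!(1+uq^d).$$
In particular $N_v=1$ for $v<0$. Let $\rho_r$ be multiplication by
$$\frac{(-u^{-1}z^{p^r};q^{p^r})_\infty}{(z^{p^r};q^{p^r})_\infty}.$$
Given $k\ge 1$ and a series $f_0$, define
$$f_r=\rho_r\,N_{r-k}^{-1}\,\rho_r^{-1}\,D_{r-1}\,f_{r-1}\qquad(r\ge1).\tag{1}$$

**Theorem A.** *Let $G=U(m)$, with $q=t^2$ and $p$ any prime. Alternatively, let $G=Sp(m)$ or $SO(2m+1)$, with $q=t^4$ and $p$ odd. Put $u=t^{-1}$ and*
$$f_0=\frac{(-qt^{-3}z;q)_\infty^2}{(z;q)_\infty\,(t^{-2}z;q)_\infty}.$$
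*Then, for any $r$ with $p^{r-k+1}>m$,*
$$P_G^{(k)}(t)=t^{2m}\prod_{d=1}^m(1+uq^d)\cdot[z^m]f_r .$$

The total ranks have a simpler form.

**Theorem B.** *In the same cases, write $m=\sum m_rp^r$ in base $p$. Put $w_0=4$ and*
$$w_r=\begin{cases}w_{r-1}^{\,p}&0<r<k,\\ w_{r-1}^{\,p}+2\bigl(2^{p^r-p^{k-1}}-2^{p^r-p^k}\bigr)&r\ge k.\end{cases}$$
*Then $P_G^{(k)}(1)=\prod_r w_r^{m_r}$. Hence $H^*(\mathcal X(G);\mathbb Z)$ has exactly $\frac12\left(\prod_r w_r^{m_r}-4^m\right)$ summands $\mathbb Z/p^j$ with $j\ge k$. The torsion subgroup of $H^*(\mathcal X_m;\mathbb Z)$ has exponent $\mathrm{lcm}(1,\dots,m)$.*

| $m$ | torsion of $H^*(\mathcal X_m;\mathbb Z)$ |
|---|---|
| 2 | $\mathbb Z/2$ |
| 3 | $(\mathbb Z/2)^4\oplus(\mathbb Z/3)^3$ |
| 4 | $(\mathbb Z/2)^{35}\oplus(\mathbb Z/4)^3\oplus(\mathbb Z/3)^{12}$ |
| 5 | $(\mathbb Z/2)^{140}\oplus(\mathbb Z/4)^{12}\oplus(\mathbb Z/3)^{48}\oplus(\mathbb Z/5)^{15}$ |

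For $U(m)$ with $m=p^k$, Theorem A gives
$$\sum_i c_{i,k}t^i=t^{2m+1}\Bigl(\prod_{d<m,\ p\nmid d}(1+t^{2d-1})-1\Bigr).$$
For $k=1$ the top term is $t^{p^2+2}$, which is the degree in which [GH] found $p$-torsion.

### Two structural theorems

Let $V=\mathbb Z[x]$ and $\Lambda_m=\mathbb Z[x_1,\dots,x_m]^{S_m}$. The ring $\Lambda_m$ acts on $V^{\otimes m}=\mathbb Z[x_1,\dots,x_m]$. It therefore acts on the divided, exterior and symmetric powers
$$\Gamma_m=\Gamma^mV=\Lambda_m,\qquad \mathsf A_m=\textstyle\bigwedge^mV,\qquad \mathsf S_m=\mathrm{Sym}^mV.$$
The module $\mathsf A_m$ is free on the Vandermonde determinant, but $\mathsf S_m$ is not free for $m\ge2$. For $\lambda=(\lambda_0,\dots,\lambda_3)\in\mathbb N^4$ put $\|\lambda\|=\lambda_1+\lambda_2+2\lambda_3$.

**Theorem C.** *With $x$ in degree $2$, there is a quasi-isomorphism*
$$C^*(\mathcal X_m;\mathbb Z)\simeq\bigoplus_{\lambda_0+\dots+\lambda_3=m}\mathbb Z\otimes^{L}_{\Lambda_m}\bigl(\Gamma_{\lambda_0}\otimes\mathsf A_{\lambda_1}\otimes\mathsf A_{\lambda_2}\otimes\mathsf S_{\lambda_3}\bigr)[-\|\lambda\|].$$

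This is the integral form of Baird's formula, which is recovered additively by replacing $\mathsf S$ with $\Gamma$.

**Theorem D.** *The splitting of [AGG] holds in integral homology for $n=2$ and all $m$. It fails for $m=2$ and every $n\ge3$.*

Sections 2 and 3 prove Theorems D and C. Section 4 computes the derived tensor product. As a special case it gives all graded Betti numbers of the cofixed space $\mathsf S_m\otimes\mathbb Z_{(p)}$, which Pevzner [P] determined for $m<2p$; see [DP] for the related mod $p$ transfer ideal. Section 5 proves Theorems A and B, and treats $SU(m)$ at primes not dividing $m$. The computation is additive and concerns pairs. We do not determine the ring structure or the groups for $n\ge3$.

## 2. Splitting the strata

A point $(A,B)\in\mathcal X_m$ is an orthogonal decomposition $\mathbb C^m=\bigoplus_{w\in\Sigma}V_w$ into joint eigenspaces, where $\Sigma=S^1\times S^1$. Its spectrum is a point of $\mathrm{Sym}^m\Sigma$. Put $J=S^1\setminus\{1\}$. The cells of $\Sigma$ are
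$$\Sigma_0=\{(1,1)\},\quad \Sigma_1=J\times\{1\},\quad \Sigma_2=\{1\}\times J,\quad \Sigma_3=J\times J.$$
Let $\mathcal X_\lambda$ be the stratum with $\lambda_i$ eigenvalues in $\Sigma_i$. Write $U(\lambda)=\prod U(\lambda_i)$, and write $C_n(\mathfrak g)$ for the space of commuting $n$-tuples in a Lie algebra $\mathfrak g$. As in [AGG], the Cayley transform gives
$$\mathcal X_\lambda\cong U(m)\times_{U(\lambda)}\bigl(\mathfrak u_{\lambda_1}\times\mathfrak u_{\lambda_2}\times C_2(\mathfrak u_{\lambda_3})\bigr).\tag{2}$$
The $2^n$ cells of $(S^1)^n$ stratify $\mathrm{Hom}(\mathbb Z^n,U(m))$ in the same way. The question of [AGG] is whether the integral homology is the sum of the reduced homologies of the one-point compactifications of the strata.

**Proposition 2.1.** $H^*(\mathcal X_m;\mathbb Z)\cong\bigoplus_\lambda H_c^*(\mathcal X_\lambda;\mathbb Z)$.

*Proof.* We use a Springer-type trace map on a smooth model. Identify $\Sigma$ with $\mathbb C/\mathbb Z[i]$.

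*The smooth model.* Let $Z$ be the set of decompositions $\mathbb C^m=\bigoplus_wV_w$, not necessarily orthogonal, with a nilpotent endomorphism $\nu_w$ of each $V_w$. Choose disjoint small round discs $\Delta_j\subset\Sigma$, lifted to $\mathbb C$. Consider the open set of spectra with $n_j$ points in $\Delta_j$. Over it, the operators $w+\nu_w$ identify $Z$ with
$$GL_m\times_{\prod GL_{n_j}}\prod_j\{M\in\mathfrak{gl}_{n_j}:\mathrm{spec}\,M\subset\Delta_j\}.$$
These charts make $Z$ a complex manifold of dimension $m^2$ containing $\mathcal X_m$. Scaling to the centres of the discs shows that $\mathcal X_m\subset Z$ is a homotopy equivalence over each such open set. So the constant sheaves on $Z$ and $\mathcal X_m$ have the same derived direct image $\mathcal F$ on $\mathrm{Sym}^m\Sigma$.

Fix $\lambda$. Let $\tilde Z$ parametrize points of $Z$ with an invariant flag whose quotients have dimensions $\lambda_0,\dots,\lambda_3$. It maps to $\prod_i\mathrm{Sym}^{\lambda_i}\Sigma$. It has the same charts, with $GL_{n_j}$ and $\mathfrak{gl}_{n_j}$ replaced by parabolics, so it too is a complex manifold of dimension $m^2$. By the same scaling argument, $\tilde Z$ and its subspace
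$$\tilde{\mathcal X}=U(m)\times_{U(\lambda)}\prod_i\mathcal X_{\lambda_i}$$
give the same derived direct image $\tilde{\mathcal F}$ on $\prod_i\mathrm{Sym}^{\lambda_i}\Sigma$.

The projection $\mu:\tilde Z\to Z$ is a proper map of oriented manifolds of equal dimension. Its trace $R\mu_*\mathbb Z\to\mathbb Z$ induces a map $\alpha_*\tilde{\mathcal F}\to\mathcal F$, where $\alpha$ is addition of spectra.

*Triangularity.* Put $O_0=\Sigma$, $O_1=J\times S^1$, $O_2=S^1\times J$ and $O_3=\Sigma_3$. Let $j$ be the open inclusion of $O=\prod\mathrm{Sym}^{\lambda_i}O_i$. Consider
$$\alpha_*j_!j^*\tilde{\mathcal F}\to\mathcal F.\tag{3}$$
A point of $\alpha(O)$ has type $\lambda$, or a type $\lambda'$ with $\|\lambda'\|>\|\lambda\|$. A spectrum of type $\lambda$ has exactly one preimage in $O$. The four parts of that preimage have disjoint supports, so over a neighbourhood of it $\mu$ is an isomorphism of charts. Hence (3) is an isomorphism on stalks at spectra of type $\lambda$.

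Put $n=\|\lambda\|$. Let $\mathcal X_{\ge n}$ be the open set where $\mathrm{rk}(A-1)+\mathrm{rk}(B-1)\ge n$. Its closed subset $\mathcal X_{=n}$ is the topological disjoint union of the strata with $\|\lambda'\|=n$. By proper base change, (3) gives a commutative square
$$\begin{array}{ccc}H_c^*(\tilde{\mathcal X}|_O)&\to&H_c^*(\mathcal X_{\ge n})\\ \downarrow&&\downarrow\\ H_c^*(\mathcal X_\lambda)&\to&H_c^*(\mathcal X_{=n}).\end{array}$$
The bottom map is an isomorphism onto the summand indexed by $\lambda$. The left map is split surjective, because there is a proper retraction $\tilde{\mathcal X}|_O\to\mathcal X_\lambda$: replace $A$ by $1$ in blocks $0,2$, and replace $B$ by $1$ in blocks $0,1$.

Summing over $\lambda$ shows that the right map is split surjective for every $n$. The long exact sequences of the filtration now give the result. ∎

*Proof of Theorem D.* The first statement follows from Proposition 2.1 and universal coefficients.

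For the second, let $\beta$ denote total mod $2$ Betti number. Put $T=(S^1)^n$ and $N=2^n$. The space $\mathrm{Hom}(\mathbb Z^n,U(2))$ is obtained from $Y=(S^2\times T\times T)/S_2$ by collapsing the diagonal $\mathbb{RP}^2\times T$ onto $T$. So its $\beta$ equals $\beta(Y)+2N-2\varrho$, where $\varrho$ is the rank of
$$H^*(Y)\to H^*(\mathbb{RP}^2\times T)/H^*(T).$$
The Serre spectral sequence of $Y\to\mathbb{RP}^2$ gives $\beta(Y)\le3N+2\binom N2$.

Let $\omega$ generate $H^1(\mathbb{RP}^2)$. The image of the displayed map contains:

- the class $\omega$;
- the class $\omega a$ for $a\in H^1(T)$, from Steenrod's external square of $a$;
- the class $\omega^2a$ for every $a\in H^*(T)$, from the transfer of $[S^2]\otimes a\otimes1$.

Thus $\varrho\ge N+n+1$, and
$$\beta(\mathrm{Hom}(\mathbb Z^n,U(2)))\le N^2+2\sum_{j\ge2}\binom nj .$$

There are $\binom N2$ strata of the form $S^2\times\mathbb R^d$, and $\binom nj$ strata $C_j(\mathfrak u_2)$. For $j\geq 1$, the space $C_j(\mathfrak{su}_2)^+$ is the Thom space of $j$ copies of the tautological line bundle on $\mathbb{RP}^2$, with the zero section collapsed. The Euler class is $\omega^j$. So $C_j(\mathfrak u_2)$ contributes $1,1,3$ for $j=0,1,2$, and $5$ for $j\ge3$. The total over all strata is $N^2+2\binom n2+4\sum_{j\ge3}\binom nj$, which is strictly larger when $n\ge3$. ∎

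## 3. Integral formality

We work in the derived $\infty$-category of $\mathbb Z$. A *coalgebra* means a non-counital coalgebra $(Y_m)_{m\ge1}$, graded by *weight* $m$, in a symmetric monoidal $\infty$-category with finite limits.

For an $E_1$-coalgebra, the objects $Y_\nu=\bigotimes Y_{\nu_i}$ form a cube indexed by the compositions $\nu$ of $m$. Put $M_mY=\lim_{\nu\ne(m)}Y_\nu$. This depends only on weights below $m$. We use the standard inductive description of coalgebra maps, which is operadic Kan extension [L, §3.1] in the opposite category. It says that to extend a map $Y_{<m}\to H_{<m}$ to weight $m$ is to lift the composite $Y_m\to M_mY\to M_mH$ through $H_m\to M_mH$.

Put
$$\mathcal R_m=C^*(BU(m)),\qquad\mathcal E_m=\tilde C^*\bigl((S^{\mathfrak u_m})_{hU(m)}\bigr).$$
Direct sum of Hermitian spaces makes $(\mathcal R,\mathcal E)$ an $E_\infty$-coalgebra in the category of pairs consisting of an $E_1$-algebra and a module.

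Restrict to the maximal torus and its Lie algebra. This identifies the cohomology with $(\Gamma_m,\mathsf A_m[-m])$, because the Thom class restricts to the Vandermonde determinant. In both components we get the graded-symmetric tensors on the weight one part, with deconcatenation as coproduct.

Let $H$ be either of these two cohomology coalgebras. The cofibre of $H_m\to M_mH$ is a shift of the weight $m$ part of the cobar complex of $H$. By Koszul duality its cohomology is $\bigwedge^mV$ in the first case and $\mathrm{Sym}^mV$ in the second. In particular,
$$H^*\,\mathrm{cofib}(H_m\to M_mH)\ \text{ is torsion-free.}\tag{4}$$

We will twice use the following fact. A polynomial algebra over $\mathbb Z$ on even generators, or a free graded-commutative algebra over $\mathbb Q$, has a cofibrant resolution as an associative dg algebra in which *the differential of each generator is a sum of commutators*. The resolution is the cobar construction on the Koszul dual coalgebra, which is cocommutative.

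**Lemma 3.1.** *Work over $\mathbb Q$. Let $K$ be an $E_\infty$-coalgebra of complexes, and let $K_{<m}\to H_{<m}$ be a map of $E_1$-coalgebras. Then $K_m\to M_mH\to\mathrm{cofib}(H_m\to M_mH)$ is zero on cohomology.*

*Proof.* Dualize. Represent $K^\vee$ by a commutative dg algebra. The algebra $H^\vee$ is free graded-commutative, and we resolve it as above. The given map is then a strict map on the generators of weight below $m$. Commutators vanish in $K^\vee$, so it extends by sending the generators of weight $m$ to zero. Thus $(M_mH)^\vee\to K_m^\vee$ factors through $H_m^\vee$, which is the claim. ∎

**Proposition 3.2.** *As an $E_1$-coalgebra of pairs, $(\mathcal R,\mathcal E)$ is equivalent over $\mathbb Z$ to its cohomology.*

*Proof.* Each $\mathcal R_m$ is equivalent to $\Lambda_m$ as an $E_1$-algebra. Indeed, the Chern classes give $E_1$-maps $\mathbb Z[c_i]\to\mathcal R_m$, and the multiplication $\mathcal R_m^{\otimes m}\to\mathcal R_m$ is an $E_1$-map. The module $\mathcal E_m$ is free on the Thom class. This settles weight one.

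Suppose that a map to the cohomology has been constructed in weights below $m$.

*The algebra.* Let $Q$ be the above resolution of $\Lambda_m\simeq\mathcal R_m$. We lift $\varphi:Q\to M_m\Gamma$ through $\Gamma_m$, one generator at a time. The obstruction for a generator $y$ lies in the group (4). It therefore suffices to show that it vanishes rationally.

Over $\mathbb Q$, represent $\Gamma_m\to M_m\Gamma$ by a map of commutative dg algebras with source $\Lambda_m\otimes\mathbb Q$. By homotopy extension, we may assume that $\varphi$ agrees strictly with the partial lift $l$ on the earlier generators. The obstruction is the class of $(\varphi(y),l(dy))$ in the mapping cone.

Now $l(dy)=0$, since $dy$ is a sum of commutators. Also $\varphi$ factors through the abelianization of $Q$, in which $y$ is a cocycle. So the obstruction lies in the image of
$$H^*\mathrm{Ab}(\mathcal R_m)\to H^*(M_m\Gamma)\to H^*\mathrm{cofib}(\Gamma_m\to M_m\Gamma).\tag{5}$$
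Here $\mathrm{Ab}$ is left adjoint to the forgetful functor from rational $E_\infty$-algebras to $E_1$-algebras.

The forgetful functor is symmetric monoidal, so $\mathrm{Ab}$ is oplax symmetric monoidal. Hence $\mathrm{Ab}(\mathcal R)$ is an $E_\infty$-coalgebra. By adjunction, the map $\mathcal R_{<m}\to\Gamma_{<m}$ factors rationally through an $E_1$-coalgebra map $\mathrm{Ab}(\mathcal R)_{<m}\to\Gamma_{<m}$. Lemma 3.1 shows that (5) is zero.

*The module.* Let $H=H^*\mathcal E$. We must now lift the $\mathcal R_m$-module map $\mathcal E_m\to M_mH$ through $H_m$. Since $\mathcal E_m$ is free, the only obstruction is the image of the Thom class in the group (4). It vanishes rationally by Lemma 3.1 with $K=\mathcal E\otimes\mathbb Q$, and hence integrally.

The new map is compatible with the injections $H_m\to H_1^{\otimes m}$ in both components. So it induces the identity on cohomology. ∎

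*Proof of Theorem C.* Decompose $C_2(\mathfrak u_a)$ by the eigenvalues of the first matrix; compare the alcove decomposition of [KT]. The eigenvalues are determined by their sum and by the $a-1$ consecutive gaps. If the multiplicities form the composition $\nu$, the fibre is $U(a)\times_{U(\nu)}\mathfrak u_\nu$.

Use the gaps as cone coordinates. This identifies $C_2(\mathfrak u_a)^+$ equivariantly with the suspension of the total cofibre of the cube $\nu\mapsto U(a)_+\wedge_{U(\nu)}S^{\mathfrak u_\nu}$.

By (2) and the Eilenberg–Moore theorem, $C_c^*(\mathcal X_\lambda)$ is therefore
$$\mathbb Z\otimes^L_{\mathcal R_m}\Bigl(\mathcal R_{\lambda_0}\otimes\mathcal E_{\lambda_1}\otimes\mathcal E_{\lambda_2}\otimes\operatorname{tfib}_\nu\mathcal E_\nu[-1]\Bigr).$$
Here $\operatorname{tfib}$ is the total fibre over compositions $\nu$ of $\lambda_3$, and the last factor is omitted if $\lambda_3=0$.

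This expression uses only the $E_1$-coalgebra $(\mathcal R,\mathcal E)$ and the augmentation of $\mathcal R_m$, which is unique for degree reasons. By Proposition 3.2 we may replace $(\mathcal R,\mathcal E)$ by its cohomology. The last factor becomes the cobar complex of the exterior coalgebra, which resolves $\mathsf S_{\lambda_3}[-2\lambda_3]$.

Now apply Proposition 2.1. A complex of abelian groups is determined up to quasi-isomorphism by its cohomology, so the theorem follows. ∎

## 4. The algebraic computation

In this section scalars are extended to $R=\mathbb Z_{(p)}$, and $x$ has degree one.

Let $\mathcal C$ be the category of sequences $M=(M_m)_{m\ge0}$, where $M_m$ is a nonnegatively graded $\Lambda_m$-module whose graded pieces are free of finite rank over $R$. We call $m$ the *weight*. Put
$$(M*M')_m=\bigoplus_{a+b=m}M_a\otimes M'_b.$$
Call $M$ *free* if every $M_m$ is free over $\Lambda_m$. The product of free objects is free, because $\Lambda_a\otimes\Lambda_b$ is free over $\Lambda_{a+b}$. We write $M^\vee$ for the graded $R$-dual.

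**Theorem 4.1.** *Let $F\in\mathcal C$ be free, with Hilbert series $F(z,q)$ in weight and degree. Put $f_0=F(z,q)/(z;q)_\infty$, and define $f_r$ by (1). Let $u$ record homological degree. If $p^{r-k+1}>m$, then the $k$-th Bockstein page of $R\otimes^L_{\Lambda_m}(F*\mathsf S)_m$ has Hilbert series*
$$\prod_{d=1}^m(1+uq^d)\cdot[z^m]f_r .$$

The proof forms the Koszul complex on the elementary symmetric functions in stages, ordered by the $p$-adic valuation of their degrees. After each stage we obtain a problem of the same kind, with weights divided by $p$.

A *complex* will mean a direct sum of bounded cochain complexes, of finite rank in each weight and degree. Constructions are applied summand by summand. Put $\mathsf C_j=[R\xrightarrow{p^j}R]$. For a complex $Y$, let $\sigma Y$ be $Y$ with its differential multiplied by $p$.

Let $h_k(Y)$ be the Hilbert series of the $k$-th Bockstein page of $Y$. Weight $m$, degree $n$ and cohomological degree $c$ are recorded by $z^mq^nu^{-c}$. Let $h_0(Y)$ record the ranks of the terms of $Y$. Then $h_k(\sigma Y)=h_{k-1}(Y)$ for $k\ge1$.

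### 4.1. $b$-modules

Write $E(y)=\prod_i(1-x_iy)=\sum_d e_dy^d$. On $M*M'$ it acts as $E(y)\otimes E(y)$.

A *$b$-module* is an object $M\in\mathcal C$ with commuting operators $b_n$, $n\ge0$, where $b_n$ lowers weight by $1$ and degree by $n$. The series $b(x)=\sum b_nx^n$ must satisfy
$$b(x)E(y)=(1-xy)E(y)b(x).\tag{6}$$
Then $M^\vee$ is a module over $\mathbf P=R[b_0,b_1,\dots]$. There are two basic examples.

- On $\Gamma$, the series $b(x)$ substitutes $x$ for the last variable. Here $\Gamma^\vee=\mathbf P$.
- On $\mathsf S$, the operator $b_n$ is the derivative with respect to the generator $x^n\in V$. Here $\mathsf S^\vee$ is the divided power algebra $\mathbf D$ on the $b_n$.

A $b$-module is *cofree* if it is isomorphic to $F*\Gamma$, with $F$ free and $b$ acting on $\Gamma$. We call $F$ its module of *cogenerators*; it is the common kernel of the $b_n$. There is an adjunction
$$\mathrm{Hom}_b(M,F*\Gamma)=\mathrm{Hom}_{\mathcal C}(M,F),$$
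under which $\psi:M\to F$ corresponds to the map with components $\psi\,b(x_1)\cdots b(x_j)$.

Short exact sequences of free $b$-modules split in $\mathcal C$. So cofree modules are injective relative to them. Consequently, a quasi-isomorphism between bounded complexes of free $b$-modules induces a bijection on homotopy classes of maps into any bounded complex of cofree modules.

Let $\mathcal H^c(M)$ be the cohomology of $M*\mathsf A$ with differential $\sum_nb_n\otimes(x^n\wedge-)$. By (6), this is a complex in $\mathcal C$. Its dual is the Koszul complex computing $\mathrm{Tor}^{\mathbf P}(M^\vee,R)$.

**Lemma 4.2.**

(a) *A free $b$-module $M$ is cofree if and only if $\mathcal H^c(M)=0$ for all $c>0$.*

(b) *Let $Y$ and $Z$ be homotopy equivalent complexes of cofree modules. Suppose the differential of $Z$ is zero modulo $p$ on cogenerators. Then $Y\cong Z\oplus(\mathsf C_0\otimes I)$, where $I$ is cofree with zero differential. The analogous statement holds for complexes of free $\Lambda_m$-modules when the differential of $Z$ is divisible by $p$.*

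*Proof.* (a) The dual of a cofree module is $\mathbf P$-free, which gives the vanishing.

Conversely, assume the vanishing. In each weight, $F=\mathcal H^0(M)$ has a finite right resolution by free modules. This resolution splits, so $F$ is a free summand of $M$ in $\mathcal C$, and $M^\vee$ is $\mathbf P$-free. A retraction $M\to F$ gives a map $M\to F*\Gamma$. Its dual is a map of free $\mathbf P$-modules that is an isomorphism on generators, so it is an isomorphism.

(b) The composite $Z\to Y\to Z$ is the identity on cogenerators modulo $p$, and hence is an isomorphism. The complement of $Z$ is contractible, so it is $\mathsf C_0$ tensored with its cycles. These are summands of cofree modules, hence cofree by (a). For $\Lambda_m$-modules, use generators in place of cogenerators. ∎

A complex with cofree terms $F^c*\Gamma$ is *linear* if its differential maps $F^c*\Gamma_j$ into $F^{c+1}*\Gamma_{j-1}$. Equivalently, the differential preserves the auxiliary grading that places $F^c*\Gamma_j$ in degree $c+j$. Such a differential vanishes on cogenerators.

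**Levels.** Let $\ell=p^r$. A $b$-module *of level $r$* is defined in the same way, with two changes. The ring acting in weight $m$ is $R[e_d:d\le m,\ \ell\mid d]$, with $E(y)=\sum_ie_{\ell i}y^i$. The operator $b_n$ lowers weight by $\ell$ and degree by $\ell n$.

At level $r$, the objects $\Gamma,\mathsf A,\mathsf S$ have their weights and degrees multiplied by $\ell$. Separating weights and degrees into residue classes modulo $\ell$ identifies a level $r$ module with a finite family of level $0$ modules. So everything above holds at every level.

### 4.2. Twists

Work at level $r$ and fix $0\le v<r$. Let $W$ be free on symbols $\epsilon_d$ of degree $d$, for $d\ge1$ with $v_p(d)=v$. Let $W_{>m}$ be spanned by those with $d>m$. Put
$$\theta_x\epsilon_d=\epsilon_d-x\epsilon_{d-\ell},$$
where $\epsilon_d=0$ for $d<0$.

Let $\Phi$ be an exterior or divided power functor, and let $M$ be a $b$-module. Then $M\otimes\Phi(W)$ is a $b$-module under $b(x)\otimes\Phi(\theta_x)$. The pieces $M_m\otimes\Phi(W_{>m})$ form a submodule, which we denote by $M\otimes\Phi(W_>)$. Define
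$$\mathsf T_vM=M\otimes\textstyle\bigwedge(W_>),$$
with each $\epsilon_d$ in cohomological degree $-1$ and no new differential. Then $h_k(\mathsf T_vY)=\Pi_vh_k(Y)$, where
$$\Pi_v=c_vN_v^{-1},\qquad c_v=\prod_{d\ge1,\ v_p(d)=v}(1+uq^d).$$

**Lemma 4.3.**

(a) *Let $I$ be cofree and let $\Phi$ be $\bigwedge^i$ or $\Gamma^i$. Then $I\otimes\Phi(W_>)$ has a linear right resolution of length $i$.*

(b) *For every linear complex $Y$ there is a quasi-isomorphism $\mathsf T_vY\to\kappa_vY$ to a linear complex, and $h_0(\kappa_vY)=\rho_r\Pi_v\rho_r^{-1}h_0(Y)$.*

*Proof.* (a) Write $I=F*\Gamma$. Restrict to weights $m=m'+\ell a$, with $0\le m'<\ell$ fixed.

Shifting indices by $\ell a$ identifies $W_{>m}$ with $W_{>m'}$. The latter is free of finite rank over $R[\tau]$, where $\tau\epsilon_d=\epsilon_{d+\ell}$. Under these identifications $\theta_x$ becomes $\tau-x$.

The module $L=\Phi(W_{>m'})$ is free over $B=R[\tau_1,\dots,\tau_i]^{S_i}$. Indeed, it is the weight $i$ part of a $*$-power of $\mathsf A$ or $\Gamma$ in the variable $\tau$. On $L$, the operator $\Phi(\tau-x)$ is multiplication by
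$$g(x)=\prod_{l=1}^i(\tau_l-x).$$
So $I\otimes\Phi(W_>)$ is $I\otimes L$, with $b(x)$ replaced by $g(x)b(x)$ and degrees in weight $m'+\ell a$ raised by $i\ell a$.

Multiplication by $g(x_1)g(x_2)\cdots$ identifies $\Gamma\otimes B$, twisted in this way, with $\Gamma_B(gB[x])$. Put $A=B[x]/(g)$, which is $B$-free of rank $i$. The Koszul complex
$$0\to\Gamma_B(gB[x])\to\Gamma_B(B[x])\to A\otimes_B\Gamma_B(B[x])\to\cdots\to\textstyle\bigwedge_B^iA\otimes_B\Gamma_B(B[x])\to0$$
is an exact sequence of $b$-modules, with $\bigwedge_B^cA$ placed in the weight of $\Gamma_c$.

We check that $\bigwedge_B^cA$ is free over $\Lambda_c$. Let $B$ act on $\mathsf A_c\otimes\Lambda_{i-c}$ through $\tau_l\mapsto x_l$. The natural map $B\otimes\mathsf A_c\to\mathsf A_c\otimes\Lambda_{i-c}$ is onto, since $B$ and $\Lambda_c$ generate $\Lambda_c\otimes\Lambda_{i-c}$. It factors through $\bigwedge_B^cA$, since $g(x_l)=0$. Both $\bigwedge_B^cA$ and $\mathsf A_c\otimes\Lambda_{i-c}$ are $B$-free of rank $\binom ic$. So they are isomorphic, and the latter is $\Lambda_c$-free.

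Tensoring the Koszul complex with $L$ over $B$, and with the regraded $F$, gives the linear resolution.

(b) Let $\Pi$ multiply $z^m$ by the Hilbert series of $\Phi(W_{>m})$. Put $Z=z^\ell$ and $Q=q^\ell$. For any series $f$ and $\psi$ we have $\Pi(f\,\psi(Z))=\Pi(f)\,\psi(Q^iZ)$. The resolution in (a) therefore has series
$$\Pi\bigl(F(z,q)\bigr)\frac{(-Z/u;Q)_i}{(Z;Q)_\infty}=\rho_r\,\Pi\Bigl(\frac{F(z,q)}{(-Z/u;Q)_\infty}\Bigr)=\rho_r\Pi\rho_r^{-1}h_0(I).$$

Apply (a) to each term of $Y$ and each exterior power. Assemble the resolutions by iterated mapping cones, using injectivity. All maps and homotopies can be chosen homogeneous for the auxiliary grading, so the resulting complex $\kappa_vY$ is linear. Its terms are those of the individual resolutions. Summing over them gives the formula. ∎

Put $\mathsf K_v=\sigma\kappa_v$. For a linear complex $Y$ of level $r$ we obtain
$$\begin{aligned}h_1(\mathsf K_vY)&=h_0(\mathsf K_vY)=\rho_r\Pi_v\rho_r^{-1}h_0(Y),\\ h_k(\mathsf K_vY)&=\Pi_vh_{k-1}(Y)\qquad(k\ge2).\end{aligned}\tag{7}$$

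### 4.3. Raising the level

We now pass from level $r$ to level $r+1$. After regrading, we may write the formulas for $r=0$. Define the norm $b'(s)=\sum b'_ns^n$ by
$$b'(x^p)=\prod_{\zeta^p=1}b(\zeta x).$$
Then $b'_n\in\mathbf P$ and $b'_n\equiv b_n^p\pmod p$. Hence $\mathbf P$ is free over $\mathbf P'=R[b'_0,b'_1,\dots]$. Equation (6) gives
$$b'(s)E(y)=(1-sy^p)E(y)b'(s).$$

So every $b$-module $M$ of level $r$ is also one of level $r+1$. Let $\mathfrak a$ be the ideal generated by the $e_d$ with $v_p(d)=r$. Then $\mathfrak aM$ and $\bar M=M/\mathfrak aM$ are $b$-modules of level $r+1$.

Take $W$ with $v=r$. The Koszul complex $\mathrm{Kos}(M)=M\otimes\bigwedge W$, with $\partial\epsilon_d=e_d$, is a complex of $b$-modules of level $r+1$. For $v<r$ we have
$$\overline{\mathsf T_vM}=\mathsf T_v\bar M,$$
because $\prod_\zeta\theta_{\zeta x}$ is the operator $\theta_{x^p}$ of the next level.

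**Lemma 4.4.** *If $I$ is cofree of level $r$, then $I$, $\mathfrak aI$ and $\bar I$ are cofree of level $r+1$.*

*Proof.* All three are free at level $r+1$, so by Lemma 4.2(a) it suffices to show that $\mathcal H^{>0}$ vanishes. We use dimension shifting in the following form. Suppose $M$ has a left resolution $M^{(\bullet)}$, finite in each weight, with $\mathcal H^c(M^{(l)})=0$ for $c>l$. Then $\mathcal H^{>0}(M)=0$.

The vanishing holds for $I$, since $I^\vee$ is $\mathbf P'$-free. It holds for $I\otimes\bigwedge^jW$, by filtering by the degree of the second factor. So these modules are cofree.

The module $I\otimes\bigwedge^j(W/W_>)$ has a Koszul left resolution with $l$-th term
$$\bigl(I\otimes\textstyle\bigwedge^{j-l}W\bigr)\otimes\Gamma^l(W_>).$$
By Lemma 4.3(a), this term has $\mathcal H^c=0$ for $c>l$. So the vanishing holds for $I\otimes\bigwedge^j(W/W_>)$.

In weight $m$, these last modules form the Koszul complex of the regular sequence $(e_d:d\le m,\ v_p(d)=r)$. It resolves $\bar I$, and its terms with $j\ge1$ resolve $\mathfrak aI$. Dimension shifting finishes the proof. ∎

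For $\pi\in\{1,p\}$, let $\mathcal B^\pi(M)=M*\mathsf A*\mathsf S$, with differential
$$\sum_n(b_n^M-\pi b_n^{\mathsf S})(x^n\wedge-).$$
Its dual computes $M^\vee\otimes^L_{\mathbf P}\mathbf D$, where $b_n$ acts on $\mathbf D$ as $\pi b_n$. In particular, $\mathcal B^\pi(F*\Gamma)$ resolves $F*\mathsf S$.

At level $r$, let $\mathcal Q_r^\pi(M)$ be the Koszul complex of $\mathcal B^\pi(M)$ on all $e_d$ with $d\geq1$ and $p^r\mid d$. This includes those $e_d$ that act as zero. The functor $\mathcal Q_r^\pi$ preserves quasi-isomorphisms.

The differential of a linear complex has degree one in the $b_n$. Replacing $b_n$ by $pb_n$ therefore multiplies it by $p$, and
$$\mathcal Q_r^p(Y)\simeq\mathcal Q_r^1(\sigma Y)\qquad\text{for linear }Y.\tag{8}$$

The next lemma rests on an analogue of the description of divided powers by a Frobenius lift in [BS, §2].

**Lemma 4.5.** *If $Y$ is a complex of cofree modules of level $r$, then $\mathcal Q_r^1(Y)\simeq\mathcal Q_{r+1}^p(\mathrm{Kos}\,Y)$.*

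*Proof.* Take $r=0$, and use primes for objects of level $1$. Each $b'_n/p$ lies in the divided power ideal of $\mathbf D$. So there is a divided power homomorphism $\mathbf D'\to\mathbf D$ sending the $n$-th generator to $b'_n/p$. It induces a ring map
$$\mathbf P\otimes_{\mathbf P'}\mathbf D'\to\mathbf D,\tag{9}$$
where $b'_n$ acts on $\mathbf D'$ as $p$ times the $n$-th generator.

We claim that (9) is an isomorphism. Write $b'_n=b_n^p+p\delta_n$, where $\delta_n\in\mathbf P$ is homogeneous of degree $p$ in the variables. The divided powers satisfy $\gamma_j(aa')=j!\,\gamma_j(a)\gamma_j(a')$. Together with the sum formula, this gives $\gamma_j(\delta_n)\in\mathbf P+p\mathbf D$.

So modulo $p$, the image of (9) contains $\gamma_j(b'_n/p-\delta_n)=\gamma_j(b_n^p/p)$. This is a unit times $\gamma_{pj}(b_n)$. These elements generate $\mathbf D$ over $\mathbf P$, so (9) is onto by Nakayama's lemma. Both sides are $R$-free with the same Hilbert series, which proves the claim.

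The transpose of $E(y)$ acts on $\mathbf D$ by the substitution $b(x)\mapsto(1-xy)b(x)$. This sends $b'(s)$ to $(1-sy^p)b'(s)$. Put $U=\mathsf A'*\mathsf S'$, and let $E(y)$ act on $Y*U$ as $E_Y(y)E_U(y^p)$. The terms of $Y^\vee$ are free over both $\mathbf P$ and $\mathbf P'$. So (9) gives a quasi-isomorphism
$$\mathcal B^1(Y)\simeq\mathcal B'^{\,p}(Y)=Y*U$$
that is linear over all the $e_d$.

Form the Koszul complex of the right side on the $e_d$ with $p\nmid d$. Write $\epsilon(y)=\sum_{p\nmid d}\epsilon_dy^d$, and make the triangular change of generators
$$\tilde\epsilon(y)=\epsilon(y)E_U(y^p)^{-1}.$$
Then $\partial\tilde\epsilon_d$ is the operator $e_d$ on $Y$.

The part of the differential of $\mathcal B'^{\,p}$ coming from $\mathsf S'$ commutes with $E_U$. For the part coming from $Y$, use the identity
$$(\psi(s)\wedge-)\circ E_U(y^p)^{-1}=E_U(y^p)^{-1}\circ\bigl((1-sy^p)\psi(s)\wedge-\bigr).$$
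It shows that $b'(s)$ now also acts by $\tilde\epsilon_d\mapsto\tilde\epsilon_d-s\tilde\epsilon_{d-p}$. So this Koszul complex is $\mathcal B'^{\,p}(\mathrm{Kos}\,Y)$. Taking the Koszul complex on the remaining $e_d$ gives the lemma. ∎

### 4.4. Standard complexes

A *standard complex* of level $r$ is one of the form $Y=\mathsf K_{v_1}\cdots\mathsf K_{v_s}I$. Here $0\le v_i<r$, and $I$ is cofree with zero differential. Standard complexes are linear.

**Lemma 4.6.** *Let $Y$ be such a complex.*

(a) *For all $k\geq0$, $h_k(\bar Y)=D_rh_k(Y)$.*

(b) *At level $r+1$, $\mathrm{Kos}\,Y\simeq\mathsf T_r\bar Y$.*

(c) *At level $r+1$ there are cofree complexes $I_j$ with zero differential such that*
$$\bar Y\cong\mathsf K_{v_1}\cdots\mathsf K_{v_s}\bar I\ \oplus\ \bigoplus_{j=1}^s\mathsf C_j\otimes\mathsf K_{v_1}\cdots\mathsf K_{v_{j-1}}I_j .$$

*Proof.* We use induction on $s$. For $s\ge1$, write $Y=\sigma Z$ with $Z=\kappa_{v_1}Y'$. Let $\iota:\mathsf T_{v_1}Y'\to Z$ be the quasi-isomorphism. Both complexes are free, so $\bar\iota$ is also a quasi-isomorphism.

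(a) We show that in each weight $Y$ is a sum of shifted free modules and of shifted complexes $\mathsf C_j\otimes(\text{free})$ with $j\ge1$. This implies (a). It is clear for $s=0$. If it holds for $Y'$, then it holds for $\mathsf T_{v_1}Y'$. By Lemma 4.2(b), $Z$ is then of this form with $j=0$ also allowed. Applying $\sigma$ gives the claim for $Y$.

(b) We show that $Y\to\bar Y$ has a section $\eta$ as a map of complexes of level $r+1$. This implies (b): the map $\eta\otimes1:\mathsf T_r\bar Y\to\mathrm{Kos}\,Y$ is then a quasi-isomorphism. Indeed, in weight $m$ the relevant $e_d$ form a regular sequence for $d\le m$ and vanish for $d>m$.

For a single cofree module $I$, a section exists because $\mathfrak aI$ is injective by Lemma 4.4. This settles $s=0$.

A section for $Y'$ gives a section $\eta'$ for $\mathsf T_{v_1}Y'$. The terms of $Z$ and $\bar Z$ are cofree at level $r+1$. So there is a chain map $\eta:\bar Z\to Z$ with $\eta\bar\iota\simeq\iota\eta'$, and its composite with $Z\to\bar Z$ is homotopic to the identity. Lift this homotopy using termwise sections, and correct $\eta$ by it. The result is a strict section for $Z$, and hence for $\sigma Z$.

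(c) The case $s=0$ is Lemma 4.4. For $s\geq1$, the complex $\bar Z$ is a cofree resolution of $\mathsf T_{v_1}\bar Y'$. By induction, so is
$$\kappa_{v_1}\mathsf K_{v_2}\cdots\mathsf K_{v_s}\bar I\ \oplus\ \bigoplus_{j=2}^s\mathsf C_{j-1}\otimes\kappa_{v_1}\mathsf K_{v_2}\cdots\mathsf K_{v_{j-1}}I_j .$$
The differential of this complex vanishes modulo $p$ on cogenerators. By Lemma 4.2(b), $\bar Z$ is its direct sum with some $\mathsf C_0\otimes I_1$. Now apply $\sigma$, using $\sigma(\mathsf C_{j-1}\otimes X)=\mathsf C_j\otimes\sigma X$. ∎

### 4.5. Proof of Theorem 4.1

We construct complexes $\mathcal M_r$ of level $r$, starting from $\mathcal M_0=F*\Gamma$. Each will be a direct sum of complexes of the form
$$\mathsf C\otimes\mathsf K_{r-1}\cdots\mathsf K_{r-s}I,\qquad\text{where }s=r\ \text{ or }\ p^{s+1}H^*(\mathsf C)=0.\tag{10}$$
Here $0\le s\le r$, and $\mathsf C$ is a bounded complex of finite free $R$-modules.

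Given $\mathcal M_r$, Lemma 4.6(c) shows that $\bar{\mathcal M}_r$ is a sum of complexes (10) at level $r+1$. Define $\mathcal M_{r+1}$ by replacing each summand $\mathsf C\otimes Y$ of $\bar{\mathcal M}_r$ with $\mathsf C\otimes\mathsf K_rY$. It has the required form. Lemmas 4.5, 4.6(b) and 4.3(b), together with (8), give
$$\mathcal Q_r^1(\mathcal M_r)\simeq\mathcal Q_{r+1}^p(\mathsf T_r\bar{\mathcal M}_r)\simeq\mathcal Q_{r+1}^1(\mathcal M_{r+1}).\tag{11}$$

Fix $k$. For $v<0$ set $\mathsf K_vI=I$ and $\Pi_v=c_v=1$; this is consistent with (7). Consider a summand $\mathsf C\otimes Y$ of $\bar{\mathcal M}_r$.

If $s<\min(r,k-1)$, then $h_k(\mathsf C)=0$. Such a summand contributes to neither $h_k(\bar{\mathcal M}_r)$ nor $h_k(\mathcal M_{r+1})$.

Otherwise we can write $Y=\mathsf K_{r-1}\cdots\mathsf K_{r-k+1}Y'$ with $Y'$ standard. Then (7) gives
$$\begin{aligned}h_k(Y)&=\Pi_{r-1}\cdots\Pi_{r-k+1}\,h_0(Y'),\\ h_k(\mathsf K_rY)&=\Pi_r\cdots\Pi_{r-k+2}\;\rho_{r+1}\Pi_{r-k+1}\rho_{r+1}^{-1}\,h_0(Y').\end{aligned}$$
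The initial products here have $k-1$ factors.

Multiply by $h_k(\mathsf C)$ and sum over the summands. By Lemma 4.6(a), $h_k(\bar{\mathcal M}_r)=D_rh_k(\mathcal M_r)$. The diagonal operators $D_v$ and $\Pi_v$ all commute. Comparing with (1), induction on $r$ gives
$$h_k(\mathcal M_r)=\Bigl(\prod_{v\le r-k}c_v\Bigr)\,\Pi_{r-1}\cdots\Pi_{r-k+1}\,f_r .$$

Now let $p^{r-k+1}>m$. In weight $m$, the complex $\mathcal Q_r^1(\mathcal M_r)$ is $\mathcal M_r$ tensored with an exterior algebra on the $\epsilon_d$ with $p^r\mid d$. Its series is therefore $\prod_{d\ge1}(1+uq^d)\cdot[z^m]f_r$.

In the same weight,
$$\mathcal Q_0^1(\mathcal M_0)\simeq\bigl(R\otimes^L_{\Lambda_m}(F*\mathsf S)_m\bigr)\otimes\textstyle\bigwedge(\epsilon_d:d>m).$$
Compare the two by (11), and divide by $\prod_{d>m}(1+uq^d)$. ∎

As a check, take $F=R$ in weight zero, $p=2$, $k=1$ and $m=4$. The theorem gives
$$(1+q+q^2+q^3+q^6)+u(q+q^2+2q^3+q^4+q^5+q^6)+u^2(q^3+q^4+q^5+q^6)+u^3q^6.$$
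This agrees with the computer-calculated Betti table in [P].

## 5. Proofs of Theorems A and B

### Theorem A for $U(m)$

Apply Theorem 4.1 to the summands of $F=\Gamma*\mathsf A*\mathsf A$ in Theorem C. Total cohomological degree corresponds to $q=t^2$ and $u=t^{-1}$.

The shift is $\|\lambda\|=2m-2\lambda_0-\lambda_1-\lambda_2$. The Hilbert series of $\Gamma$ and $\mathsf A$ are $1/(z;q)_\infty$ and $(-z;q)_\infty$. Since (1) is linear in $f_0$, we obtain the stated formula. ∎

### Theorem A for $Sp(m)$ and $SO(2m+1)$

Let $p$ be odd and $R=\mathbb Z_{(p)}$. We prove matching upper and lower bounds. The lower bound uses fixed points, in the spirit of [GH].

Let $G_a$ be $Sp(a)$ in the first case and $O(2a)$ in the second. The cells $\Sigma_i$ are invariant under inversion. So $\mathcal X(G)$ has strata
$$G\times_H\bigl(\mathfrak g_{\lambda_1}\times\mathfrak g_{\lambda_2}\times C_2(\mathfrak g_{\lambda_3})\bigr),$$
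where $H=\prod_iSp(\lambda_i)$, or $H=S\bigl(O(2\lambda_0+1)\times\prod_{i\ge1}O(2\lambda_i)\bigr)$.

With coefficients in $R$, the ring $H^*(BG_a)$ consists of the symmetric polynomials in the $x_i^2$. The Thom isomorphism and restriction to the torus give
$$H^*_{G_a,c}(\mathfrak g_a)=\textstyle\bigwedge^a(xR[x^2])[-a].$$
For $O(2a)$, one takes invariants of the component group in the answer for $SO(2a)$.

Filter $C_2(\mathfrak g_a)$ by the eigenvalues of the first element. Its possible centralizers are the groups $U(\nu)\times G_{a_0}$. The first page of the resulting spectral sequence is the cobar complex of $\bigwedge R[x]$ with coefficients in the subcomodule $\bigwedge(xR[x^2])$. Its cohomology lies in a single column, and gives
$$H^*_{G_a,c}(C_2(\mathfrak g_a))=\mathrm{Sym}^a(R[x^2])[-2a].$$

Let $K$ be the complex of Theorem C over $R$, regraded so that the variable has degree $4$ and the shift is $3\lambda_1+3\lambda_2+2\lambda_3$. The stratification and the Eilenberg–Moore spectral sequences of the strata give
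$$\mathrm{length}\,H^i(\mathcal X(G);\mathbb Z/p^k)\le\mathrm{length}\,H^i(K\otimes^L\mathbb Z/p^k).\tag{12}$$
By Theorem C, the sum over $i$ of the right side is the total length of $H^*(\mathcal X_m;\mathbb Z/p^k)$.

The central circle of $U(m)\subset G$ acts on $\mathcal X(G)$ by conjugation, with fixed set $\mathcal X_m$. All other isotropy groups have order at most $2$. Since $p$ is odd, restriction to the fixed set is an isomorphism on $H^n_{S^1}(-;\mathbb Z/p^k)$ for large $n$.

Add the lengths in two consecutive large degrees. For the fixed set we get the total length of $H^*(\mathcal X_m;\mathbb Z/p^k)$. For $\mathcal X(G)$, the Serre spectral sequence bounds the same number by the total length of $H^*(\mathcal X(G);\mathbb Z/p^k)$.

So (12) is an equality for all $i$ and $k$. The generating polynomial of these lengths is $\sum_{j\le k}P_G^{(j)}$. Hence the Bockstein pages of $\mathcal X(G)$ and $K$ have the same Poincaré polynomials. Theorem 4.1 with $q=t^4$ finishes the proof. ∎

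### Theorem B

Put $\ell=p^r$ and $Q=q^\ell$. Let $N_v(m)$ be the scalar by which $N_v$ acts on $z^m$. We show by induction on $r$ that
$$(Q;Q)_{\lfloor m/\ell\rfloor}\prod_{v\le r-k}N_v(m)\cdot[z^m]f_r$$
is regular at $t=1$, with value $w_r^{\lfloor m/\ell\rfloor}\prod_{j<r}w_j^{m_j}$. For large $r$ this is the formula for $P_G^{(k)}(1)$.

Write series in the form $\sum_a\xi_aZ^a/(Q;Q)_a$, with $Z=z^\ell$. Multiplication is then $Q$-binomial convolution of the coefficients $\xi_a$. At $t=1$ it becomes binomial convolution, under which the ratios of geometric sequences add.

By the $q$-binomial theorem, each of the four factors of $f_0$ has ratio $1$, and $\rho_r^{\pm1}$ has ratio $\pm2$. This proves the case $r=0$.

For the inductive step, fix the residue of $m$ modulo $\ell$. The operator $D_{r-1}$ converts the $q$-factorial normalization for $r-1$ into the one for $r$. If $r<k$, the remaining operators cancel, and $w_r=w_{r-1}^p$.

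Suppose $r\ge k$. Increasing $m$ by $\ell$ multiplies the value of $\prod_{v<r-k}N_v(m)$ at $t=1$ by $\alpha=2^{\ell-p^k}$. It multiplies the value of $N_{r-k}(m)$ by $\beta=2^{p^k-p^{k-1}}$. So $D_{r-1}f_{r-1}$ has ratio $w_{r-1}^p/\alpha$, and $f_r$ has ratio
$$\frac{w_{r-1}^p/\alpha-2}{\beta}+2.$$
Multiplying by $\alpha\beta$ gives $w_{r-1}^p+2\alpha(\beta-1)=w_r$, as required.

Taking $k$ large gives total rational rank $4^m$. Each summand $\mathbb Z/p^j$ with $j\ge k$ adds $2$ to the rank of the $k$-th page, which gives the count of summands. Finally, $w_r>4^{p^r}$ exactly when $r\ge k$. So an element of order $p^k$ exists exactly when $p^k\le m$. ∎

### Two consequences

**Corollary 5.1.** *For every $n\ge2$ and every prime power $p^k\le m$, the integral cohomology of $\mathrm{Hom}(\mathbb Z^n,U(m))$ contains an element of order $p^k$.*

*Proof.* The space $\mathcal X_m$ is a retract of $\mathrm{Hom}(\mathbb Z^n,U(m))$. ∎

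**Corollary 5.2.** *If $p\nmid m$, then $P^{(k)}_{SU(m)}(t)=P^{(k)}_{U(m)}(t)/(1+t)^2$ for all $k$.*

*Proof.* Multiplication by scalars is a $(\mathbb Z/m)^2$-covering $\mathcal X(SU(m))\times S^1\times S^1\to\mathcal X_m$. Over $\bar{\mathbb F}_p$, the direct image of the constant sheaf is a sum of rank one local systems pulled back by $(\det A,\det B)$.

Take a nontrivial summand, say with nontrivial monodromy in $\det B$. The fibres of $(A,B)\mapsto A$ are products of unitary groups. The local system is nontrivial on each fibre, so it has no cohomology there, and hence none on $\mathcal X_m$.

The covering is therefore an isomorphism on mod $p$ cohomology, and so on every Bockstein page. ∎
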